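\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Helper locality of a quantum locally recoverable code:\\
sharp bounds below the information locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $e$ qudits of a $q$-ary stabilizer code are erased in a repair
group whose local code has parameters $[[N,K,\delta]]_q$. For Hermitian codes,
Matsumoto's information locality bounds the number of helper qudits by the
dimension $k=(N+K)/2$ of the punctured classical code. Galindo, Hernando and
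Matsumoto extended this to a bound $\kappa$ for all $\F_q$-linear stabilizer
codes by matroid parity. We show that these bounds still overestimate the
number of helpers, by an amount linear in $N$. For fixed $q$ and $e$, every such
code, pure or not, needs at most $\kappa-q^{-4e}K+O(N\log\delta/\delta)$
helpers. We determine the exact worst case, to first order as
$\delta\to\infty$, for general, CSS and Hermitian codes at every positive rate.
For pure Hermitian codes it is $(1-q^{-2e})k$. For every Hermitian code with
$\delta\ge3$ we then show that $\delta-1$ erasures need at most
$\min\{k,(1-q^{-2(\delta-1)})N\}$ helpers. For $\delta=3$ this is
asymptotically optimal at every rate.
\end{abstract}

\section{Introduction}\label{sec1}
An \emph{erasure} is the loss of a codeword symbol at a position that the
decoder knows \cite{grassl97}. A stabilizer code usually repairs erasures by
measuring stabilizer observables. Every qudit on which these observables act
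has to be accessed and may be disturbed. We call such an unerased qudit a
\emph{helper}, and we ask how many helpers are needed.

Local recovery of one classical erasure was introduced by Gopalan et al.\
\cite{gopalan12}. Prakash et al.\ \cite{prakash12} treated $\delta-1$ erasures
and bounded the number of helpers through the size of a repair group. Kamath et
al.\ \cite{kamath14} considered the dimension of the code punctured onto that
group. Quantum local recovery began with Golowich and Guruswami
\cite{golowich25}, and Galindo et al.\ \cite{qlrc24} defined the quantum
$(r,\delta)$ symbol locality.

Matsumoto \cite{ilocality26} then introduced the quantum information locality.
He proved that, for a Hermitian code, the dimension $k$ of the punctured
classical code bounds the number of helpers. He also showed that the obvious
analogue fails for Calderbank--Shor--Steane (CSS) codes built from two codes.
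Most recently, Galindo, Hernando and Matsumoto \cite{ghm26} treated all
$\F_q$-linear stabilizer codes. They eliminate a largest \emph{admissible} set
of qudits, found by linear matroid parity. We denote the resulting bound by
$\kappa$. For Hermitian codes it is the bound of \cite{ilocality26}, and no
other admissible set improves it.

Our goal is to go below $\kappa$ and to find out how far one can go. The
procedures of \cite{ilocality26,ghm26} make the observables vanish on a set of
pivot coordinates. We give up a small random fraction of the pivots and assign
random values to them. A large local distance makes this randomness spread to
many other qudits, and a fixed fraction of those drop out of all the observables
at once. For example, one erasure in a Hermitian qubit code needs at most
$(3/4+o(1))k$ helpers as $\delta\to\infty$, and the constant $3/4$ is optimal
at every positive rate.

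Several ingredients are classical. For a Hermitian code, the number of helpers
is at most a generalized covering radius \cite{efs21} of the shortened
stabilizer, and the bound $k$ is the redundancy bound on that radius. Averaging
over a whole coset is the argument behind the Norse bounds \cite{hkm78}. Finer
covering radius bounds in terms of the length and the dual distance are given in
\cite{tietavainen90,bazzi}. Our sparse sampling follows the standard
construction of small dominating sets \cite[Chapter 1]{alonspencer}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} proves the upper
bounds, of which Theorem \ref{thm:main} is the main one. Section \ref{sec4}
gives codes that separate the new bounds from the information locality, and
codes that attain them. Section \ref{sec5} returns to the CSS obstacle of
\cite{ilocality26}.

\section{Preliminaries}\label{sec2}
Let $q$ be a prime power. Let $\V=\F_q^2$ carry the symplectic form
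$\langle(a,b),(a',b')\rangle=ab'-ba'$, where $a$ is the $X$-coordinate and $b$
the $Z$-coordinate. On $\V^n$ the form is summed over the $n$ qudits, and
$^\perp$ denotes the dual. The weight of a vector is the number of qudits at
which it is nonzero. Dimensions are over $\F_q$ unless stated otherwise.

For a linear code $C\subseteq\V^n$ and a set $J$ of qudits, $\pi_J(C)$ is the
projection of $C$ onto $J$, and $\sigma_J(C)$ consists of the vectors of $C$
supported in $J$. We pad vectors with zeros when convenient. We have
$\pi_J(C)^\perp=\sigma_J(C^\perp)$.

An $\F_q$-linear code $C\supseteq C^\perp$ defines a stabilizer code $Q(C)$
\cite{calderbank98,ketkar06}. A set $J\supseteq I$ is a \emph{repair group} for
an erasure set $I$ if a quantum operation on $J$ corrects the erasures in $I$.
By \cite{qlrc24} (and \cite{ghm26} for $J=I$), this holds if and only if
\begin{equation}\label{eq:crit}
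  \pi_I(\sigma_J(C^\perp))=\pi_I(C).
\end{equation}

We treat three classes of codes together. Each class consists of the codes that
are modules over an algebra $\Lambda$ acting on every qudit in the same way. For
CSS codes, $\Lambda$ scales the $X$- and $Z$-coordinates separately. For
Hermitian codes we identify $\V$ with $\F_{q^2}$, and $^\perp$ becomes the dual
under $\langle\vec x,\vec y\rangle_h=\sum_i x_i^qy_i$. For $e=|I|\geq1$ we
define $f$, $\alpha$ and $\gamma$ as follows.
\begin{center}
\begin{tabular}{l|cccc}
class & $\Lambda$ & $f$ & $\alpha=q^{-f}$ & $\gamma$\\ \hline
general & $\F_q$ & $2e$ & $q^{-2e}$ & $q^{-(4e-2)}$\\
CSS & $\F_q\times\F_q$ & $e$ & $q^{-e}$ & $q^{-(2e-1)}$\\
Hermitian & $\F_{q^2}$ & $e$ & $q^{-e}$ & $q^{-(2e-2)}$
\end{tabular}
\end{center}
In each class $\V^I$ is a free $\Lambda$-module of rank $f$, and each of its
submodules has a generating set of size $f$. The dual of a module is a module,
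and multiplication by $\Lambda$ never enlarges a support.

\section{Helper locality}\label{sec3}
\subsection{Definitions of locality}
Fix a set $R$ of $N$ qudits, and put
\[
 D=\sigma_R(C^\perp),\qquad D^\perp=\pi_R(C),\qquad K=N-\dim D .
\]
Then $D$ is the stabilizer of an $[[N,K]]_q$ code. We say that $R$ has
\emph{local distance at least $\delta$} if every vector of $D^\perp$ of weight
less than $\delta$ lies in $D$. We assume this throughout, and we take
$I\subseteq R$ with $1\le e=|I|\le\delta-1$. Then
$\sigma_I(D^\perp)=\sigma_I(D)$, and dually
\begin{equation}\label{eq:corr}
 \pi_I(D)=\pi_I(D^\perp)=\pi_I(C).
\end{equation}

\begin{definition}
The \emph{helper number} $h=h(R,I)$ is the least value of $|J\setminus I|$ over
the repair groups $J\subseteq R$ for $I$. The code $Q(C)$ has \emph{helper
locality} $(r,\delta)$ if every qudit lies in a set $R$ of local distance at
least $\delta$ such that $h(R,I)\le r$ for all $I\subseteq R$ with
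$1\le|I|\le\delta-1$.
\end{definition}

By (\ref{eq:crit}) and (\ref{eq:corr}), a set $J$ with $I\subseteq J\subseteq R$
is a repair group exactly when it supports vectors of $D$ whose projections onto
$I$ generate $\pi_I(D)$ over $\Lambda$. So we look for such vectors with a small
joint support.

We recall the known bounds in this notation. A set $M$ of qudits is
\emph{admissible} for a linear code $E$ if $\pi_M(E)=\V^M$. Let $\nu(E)$ be the
largest size of such a set, and put
\[
 D'=\sigma_{R\setminus I}(D),\qquad \kappa=N-e-\nu(D').
\]
A largest admissible set can be found in polynomial time, and $h\le\kappa$
\cite{ghm26}. For a Hermitian code we write
\[
 k=\dim_{\F_{q^2}}\pi_R(C)=(N+K)/2 .
\]
In that case $\kappa=k-\dim_{\F_{q^2}}\sigma_I(C^\perp)$, which is the bound of
\cite[Proposition 1]{ilocality26}. The information locality of
\cite{ilocality26} is the largest $k$ among the chosen sets $R$.

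We call $I$ \emph{degenerate} if some vector of $D$ of weight less than $\delta$
is nonzero on $I$, and \emph{nondegenerate} otherwise. The local code is
\emph{pure} if $D^\perp$ has no nonzero vector of weight less than $\delta$.
Then every $I$ is nondegenerate.

\subsection{Helper numbers of general stabilizer codes}
\begin{theorem}\label{thm:main}
Let $e\le\delta-2$, and put $\tau=\delta-e-1$ and $\varepsilon=(2+\ln\tau)/\tau$.
\begin{enumerate}
\item[(i)] We always have $h\le\kappa-\alpha^2K+\varepsilon N$.
\item[(ii)] If $I$ is nondegenerate, then
\[
 h\le\kappa-\alpha(2\kappa-N-K)-\alpha^2(N+K-\kappa)+\varepsilon N .
\]
\item[(iii)] If $I$ is degenerate, then
$h\le\kappa-\gamma K+\varepsilon N+\delta-2$. If moreover the code is Hermitian
and $e=1$, then $h\le\delta-2$.
\end{enumerate}
\end{theorem}

We need some notation and a lemma. Let $M$ be a largest admissible set for $D'$.
Extend the $2|M|$ coordinates of $M$ to an information set $B$ of $D'$, that is,
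a set of coordinates on which $D'$ takes every value exactly once. The elements
of $B$ are the \emph{pivots}. Since $M$ is largest, no qudit outside $M$ has two
pivots.

A \emph{form at} $j\in R\setminus I$ is a nonzero linear form $\varphi$ in the
non-pivot coordinates of qudit $j$. On $D'$ it equals a unique combination
$\sum_{b\in B}c_by_b$ of the pivots. The difference of the two vanishes on $D'$,
the kernel of $\pi_I$ in $D$, so on $D$ it factors through $\pi_I$. Hence there
are a linear form $\chi$ on $\V^I$ and a vector $\vec z_\varphi\in D^\perp$ with
\begin{equation}\label{eq:circuit}
 \langle\vec z_\varphi,\vec y\rangle
 =\varphi(\vec y)-\sum_{b\in B}c_by_b-\chi(\pi_I(\vec y))
 \qquad\text{for all }\vec y\in\V^R .
\end{equation}
Let $T(\varphi)$ be the set of qudits other than $j$ that contain a pivot $b$
with $c_b\ne0$. We call $\varphi$ \emph{spread} if $|T(\varphi)|\ge\tau$.

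\begin{lemma}\label{lem:spread}
\begin{enumerate}
\item[(a)] At least $K$ qudits of $R\setminus I$ have no pivot and have only
spread forms.
\item[(b)] If $I$ is nondegenerate and $\varphi$ is not spread, then $\chi=0$ in
(\ref{eq:circuit}).
\end{enumerate}
\end{lemma}
\begin{proof}
If $\varphi$ is not spread, then $\vec z_\varphi$ has weight at most
$e+1+(\tau-1)=\delta-1$, so $\vec z_\varphi\in D$. For nondegenerate $I$ this
vector vanishes on $I$, which proves (b).

Let $L$ consist of the vectors of $D^\perp$ that vanish on $I$ and on $B$. By
(\ref{eq:corr}), a vector of $D^\perp$ can be cleared on $I$ by subtracting a
vector of $D$. It can then be cleared on $B$ by subtracting a vector of $D'$.
Thus $D^\perp=D+L$. The symplectic form on $D^\perp$ has radical $D$ and rank
$2K$, so it also has rank $2K$ on $L$.

This form is a sum of one term for each qudit. The term of qudit $j$ has rank
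$2$ on $L$ if $\pi_j(L)=\V$, and is zero otherwise. So at least $K$ qudits
satisfy $\pi_j(L)=\V$. Such a qudit lies outside $I$ and has no pivot. For any
form $\varphi$ at it, some $\vec y\in L$ has
$\langle\vec z_\varphi,\vec y\rangle=\varphi(\vec y)\ne0$. Since
$\vec y\in D^\perp$, we get $\vec z_\varphi\notin D$, and so $\varphi$ is spread.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\vec u_1,\dots,\vec u_f\in D$ whose projections generate $\pi_I(D)$ over
$\Lambda$. By subtracting vectors of $D'$ we make them vanish on $B$. Put each
qudit of $R\setminus I$ into a set $P$ independently with probability
$p=(\ln\tau)/\tau$, so that $(1-p)^\tau\le1/\tau$. Let $D_P$ consist of the
vectors of $D'$ that vanish at all pivots of qudits outside $P$. Set
\[
 \vec v_l=\vec u_l+\vec r_l\qquad(1\le l\le f),
\]
where the $\vec r_l$ are independent and uniform in $D_P$. The projections onto
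$I$ are unchanged. Call $j\in R\setminus I$ \emph{used} if some $\vec v_l$ is
nonzero at $j$. Then $h$ is at most the expected number of used qudits.

Let $t_j\in\{0,1,2\}$ be the number of non-pivot coordinates of $j$. Let $F_j$
be the event that some spread form $\varphi$ at $j$ has
$T(\varphi)\cap P=\emptyset$. Up to scalars there are $0$, $1$ or $q+1$ forms at
$j$, according to the value of $t_j$. Hence $\Pr[F_j]$ is at most $0$, $1/\tau$
or $(q+1)/\tau$, respectively. A form that vanishes on $D_P$ has $c_b=0$ at
every pivot in $P$. Therefore
\begin{equation}\label{eq:event}
 \text{if $F_j$ does not occur, no spread form at $j$ vanishes on $D_P$.}
\end{equation}

Firstly we prove (i). Choose $K$ qudits as in Lemma \ref{lem:spread}(a), and let
$j$ be one of them. If $F_j$ does not occur, then $\pi_j(D_P)=\V$ by
(\ref{eq:event}). The values $\pi_j(\vec v_l)$ are then independent and uniform,
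and they all vanish with probability $q^{-2f}=\alpha^2$. A qudit of $M$ is used
only if it lies in $P$. Counting the other $\kappa-K$ qudits as used, we obtain
\begin{equation}\label{eq:count}
 h\le p|M|+\kappa-\alpha^2K\Bigl(1-\frac{q+1}{\tau}\Bigr)
  \le\kappa-\alpha^2K+\varepsilon N ,
\end{equation}
because $\alpha^2(q+1)\le2$.

Secondly we prove (ii). Suppose that $j\notin P$ and that $F_j$ does not occur.
Then $\pi_j(D_P)$ and $\pi_j(\vec u_l)$ vanish at the pivots of $j$, so
$|\pi_j(D_P)|\le q^{t_j}$. We claim that $\pi_j(\vec u_l)\in\pi_j(D_P)$.
Otherwise some form $\varphi$ at $j$ vanishes on $D_P$ but not on $\vec u_l$.
It is not spread by (\ref{eq:event}), so $\chi=0$ by Lemma \ref{lem:spread}(b).
Since $\vec u_l\in D$ vanishes on $B$, equation (\ref{eq:circuit}) gives
$\varphi(\vec u_l)=0$, a contradiction.

By the claim, all the $\vec v_l$ vanish at $j$ with conditional probability at
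least $q^{-ft_j}=\alpha^{t_j}$. Thus
\[
 \Pr[j\text{ is used}]\le1-\alpha^{t_j}(1-p-\Pr[F_j])
 \le1-\alpha^{t_j}+\varepsilon .
\]
Let $n_t$ be the number of qudits with $t_j=t$. Then $n_0=N-e-\kappa$ and
$n_1+n_2=\kappa$. Nondegeneracy gives $\sigma_I(D^\perp)=\{\vec0\}$, so
$\pi_I(D)=\V^I$ and $2n_0+n_1=\dim D'=N-K-2e$. Hence
\[
 n_1=2\kappa-N-K,\qquad n_2=N+K-\kappa ,
\]
and summing over $j$ proves (ii).

Finally we prove (iii). Let $\vec g\in D$ have weight less than $\delta$ and be
nonzero on $I$. We take $\vec g$ as one generator, at a cost of at most
$\delta-2$ helpers. It remains to generate $\pi_I(D)$ modulo
$\Lambda\pi_I(\vec g)$.
\begin{itemize}
\item For a general code, $2e-1$ further vectors suffice.
\item For a Hermitian code, $e-1$ further vectors suffice. For $e=1$ none is
needed, and $h\le\delta-2$.
\item For a CSS code, $2e-1$ further vectors suffice, each of pure $X$-type or
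pure $Z$-type on $I$. After randomizing such a vector we keep only its $X$-part
or its $Z$-part, respectively. That part lies in $D$ and has the same projection
onto $I$.
\end{itemize}
Randomize these vectors as above. At each of the $K$ qudits used in the proof of
(i), if $F_j$ does not occur, they all vanish with probability at least
$\gamma$. Apart from the settled Hermitian case $e=1$, we have $\gamma\le1/q$
and so $\gamma(q+1)\le2$. The count (\ref{eq:count}) with $\gamma$ in place of
$\alpha^2$ completes the proof.
\end{proof}

\begin{remark}
The proof is a randomized polynomial-time procedure whose expected number of
helpers obeys the stated bounds. For (iii) it needs $\vec g$ as an input. From
the $\Lambda$-span of the output we can select $\dim\pi_I(D)$ observables whose
projections form a basis of $\pi_I(D)$. This number is the minimum for stabilizer
measurements \cite[Theorem 5]{reduce25}. So, as in \cite{ilocality26,ghm26}, no
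extra observables are measured.
\end{remark}

The next bound needs only $\delta\ge3$. It covers $e=\delta-1$, and so it
applies to the locality parameter $r$ itself.

\begin{proposition}\label{prop:avg}
Let $\delta\ge3$ and $e\le\delta-1$. Then $h<N-\alpha^2K$. For a Hermitian code,
$h<(1-q^{-2e})N$.
\end{proposition}
\begin{proof}
Let $V_j$ and $V_I$ be the spaces of linear forms on $D$ that factor through
$\pi_j$ and $\pi_I$, respectively. Call $j\in R\setminus I$ \emph{bad} if
$V_j\cap V_I\ne\{0\}$, and let $b$ be the number of bad qudits. If $j$ is not
bad, a form in $V_j$ that vanishes on $D'$ lies in $V_I$ and is therefore zero.
So $\pi_j(D')=\pi_j(D)$. Add independent uniform vectors of $D'$ to
$\vec u_1,\dots,\vec u_f$. They then all vanish at such a $j$ with probability
at least $\alpha^2$, and hence
\begin{equation}\label{eq:avg}
 h\le N-e-\alpha^2(N-e-b).
\end{equation}

Assign to each bad $j$ a one-dimensional subspace of $V_j\cap V_I$. This divides
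the bad qudits into fewer than $q^{2e}$ classes. Choose a representative of each
class. Every other member of a class gives a vector of $D^\perp$ whose support
consists of that member and its representative. These vectors are linearly
independent, and they lie in $D'$ because $\delta\ge3$. By (\ref{eq:corr}),
$\pi_I(D)$ is the dual of the self-orthogonal space $\sigma_I(D)$, so its
dimension is at least $e$. Therefore
\[
 b<q^{2e}+\dim D'\le q^{2e}+N-K-e .
\]
Since $\alpha^2q^{2e}\le1\le e$, inequality (\ref{eq:avg}) gives
$h<N-\alpha^2K$.

For a Hermitian code, consider a generator matrix of $D$ over $\F_{q^2}$. A qudit
is bad exactly when its column is nonzero and lies in the span of the columns of
$I$. No three nonzero columns are parallel. Otherwise $D^\perp$, and hence $D$,
would contain two independent vectors of weight $2$ on three qudits, whereas a
self-orthogonal code of length $3$ has dimension at most $1$. Thus
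$b\le2(q^{2e}-1)/(q^2-1)<\frac23q^{2e}$. Now (\ref{eq:avg}) gives
$h<(1-q^{-2e})(N-e)+\frac23<(1-q^{-2e})N$.
\end{proof}

\subsection{Helper numbers of codes by Hermitian orthogonality}
By \cite{ilocality26} and Proposition \ref{prop:avg}, a Hermitian code with local
distance at least $\delta\ge3$ has helper locality $(r,\delta)$, where $r$ is the
largest value of
\begin{equation}\label{eq:newr}
 \min\bigl\{k,\ (1-q^{-2(\delta-1)})N\bigr\}
\end{equation}
among the chosen sets $R$. The second term is smaller than $k$ whenever
$K/N>1-2q^{-2(\delta-1)}$. With fewer erasures there is an improvement at every
rate, and it starts at a small local distance.

\begin{proposition}\label{prop:herm}
In Theorem \ref{thm:main}, let the code be Hermitian and put $\beta=q^{-2e}$.
\begin{enumerate}
\item[(a)] If $I$ is nondegenerate, then for every $p\in[0,1]$,
\begin{equation}\label{eq:herm}
 h\le k-\beta k\bigl(1-(1-p)^\tau\bigr)+(1-\beta)(N-k-e)p .
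\end{equation}
In particular $h\le(1-\beta+\varepsilon)k$, and $h<k$ whenever
$\delta\ge e+q^{2e}$.
\item[(b)] Let $e=1$ and $K\ge1$, with $I$ degenerate or not. Then
$h\le(1-q^{-2}+O(\log\delta/\delta))k$, and $h<k$ whenever $\delta\ge q^2+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We run the construction of Theorem \ref{thm:main} over $\F_{q^2}$, with the given
$p$. An information set $B$ of $D'$ consists of $N-k-e$ whole qudits, and each of
them is used with probability $(1-\beta)p$. Each of the other $k$ qudits $j$
satisfies one relation $y_j=\sum_{b\in B}c_by_b+\chi(\pi_I(\vec y))$ on $D$.

If $\chi=0$, then every $\vec u_l$ vanishes at $j$, so $j$ is unused with
probability at least $\beta$ for every $P$. If $\chi\ne0$, the relation has weight
at least $\delta$ by nondegeneracy, so at least $\tau$ of the $c_b$ are nonzero.
With probability at least $1-(1-p)^\tau$, one of these pivots lies in $P$, and
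then $j$ is unused with probability $\beta$. This proves (\ref{eq:herm}).

Since $N-k\le k$, the choice $p=(\ln\tau)/\tau$ gives
$h\le(1-\beta+\varepsilon)k$. At $p=0$ the right side of (\ref{eq:herm}) equals
$k$ and has derivative $-\beta k\tau+(1-\beta)(N-k-e)$. This is negative when
$\tau\ge q^{2e}-1$, which proves (a).

For (b), the quantum Singleton bound \cite{rains99} gives
$k\ge\delta-1+K\ge\delta$. A degenerate erasure has $h\le\delta-2<k$, so the
second claim follows from (a). For the first claim, replace $\delta$ by
$\lfloor\delta/2\rfloor$. Then either (a) applies or $h\le\delta/2\le k/2$.
\end{proof}

\section{Examples differentiating helper and information localities}\label{sec4}
In this section $R$ is the set of all qudits, so $h$ is the minimum over all
repair groups for $I$. We begin with a familiar family.

\begin{proposition}\label{prop:hamming}
Let $m\ge3$ and $N=(4^m-1)/3$. For $\delta=3$, the $[[N,N-2m,3]]_2$ Hamming code
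has least symbol locality $N-2$, least information locality $N-m$, and least
helper locality $(15N-27)/16$.
\end{proposition}
\begin{proof}
The stabilizer is the quaternary simplex code \cite{calderbank98}. Its columns
are the projective points of $\F_4^m$, and its nonzero words have weight
$4^{m-1}$. Let $J$ be a nonempty proper subset of the qudits, and let $E$ be the
span of the columns outside $J$. If a column of $J$ lies in $E$, then $\pi_J(C)$
has a word of weight $1$. Otherwise $J$ consists of all points outside $E$. Two
of these are parallel modulo $E$, and $\pi_J(C)$ has a word of weight $2$. Such
words are not stabilizers. So only the full set has local distance $3$, which
gives the first two values.

Every two-dimensional subcode of the simplex code vanishes at exactly
$(4^{m-2}-1)/3=(N-5)/16$ qudits. Two erasures therefore need $N-2-(N-5)/16$
helpers. One erasure needs $4^{m-1}-1$, which is fewer.
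\end{proof}

For $m=5$ the three values are $339$, $336$ and $318$, and (\ref{eq:newr}) gives
$319$. In general the information locality is too large by $N/16-O(\log N)$,
while (\ref{eq:newr}) is within $2$ of the true value.

We next show that (\ref{eq:newr}) is optimal at every rate for $\delta=3$. Here
and below, put $\vec a=(1,\eta)\in\F_{q^2}^2$ with $\eta^{q+1}=-1$. Choose
$\vec a'$ with $\langle\vec a',\vec a'\rangle_h=0$ and
$\langle\vec a,\vec a'\rangle_h=1$, so that $\vec a,\vec a'$ is a hyperbolic
basis.

\begin{proposition}\label{prop:three}
For every $q$ and $0\le\rho\le1$ there are pure Hermitian codes of distance at
least $3$, with sets $I$ of size $2$, such that $N\to\infty$, $K/N\to\rho$ and
$h/N\to\min\{(1+\rho)/2,\ 1-q^{-4}\}$.
\end{proposition}
\begin{proof}
We divide the qudits into parts. The code $D$ is spanned over $\F_{q^2}$ by two
global rows $\vec x_1,\vec x_2$ and by local rows, each supported in one part.
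\begin{itemize}
\item There is one \emph{core}, with no local rows. On it $\vec x_1,\vec x_2$
span a self-orthogonal code with pairwise independent columns. For $q=2$ take the
stabilizer of the five-qubit code. For $q>2$ evaluate $1$ and $y$ at all
$y\in\F_{q^2}$. Let $I$ be two qudits of the core.
\item An \emph{affine part} is indexed by $\F_{q^2}^s$ with $s\ge2$. On it
$\vec x_1,\vec x_2$ are the coordinate functions $y_1,y_2$, and the local rows are
$1,y_3,\dots,y_s$. Their Hermitian products vanish, because a polynomial of degree
at most $q+1<s(q^2-1)$ sums to zero over $\F_{q^2}^s$.
\item There is at most one \emph{paired part}, with $m\ge3$ pairs of qudits. On it
$\vec x_1=(\vec a',\dots,\vec a')$ and $\vec x_2=\vec0$. The local rows span the
vectors $(c_1\vec a,\dots,c_m\vec a)$ with $\sum_ic_i=0$.
\end{itemize}
Then $D$ is self-orthogonal. Its columns are pairwise independent within each
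part, and the local rows separate columns of different parts. So $D^\perp$ has
minimum weight at least $3$.

A repair group for $I$ must support $\vec x_1+\vec y_1$ and $\vec x_2+\vec y_2$
for some $\vec y_1,\vec y_2$ in the span of the local rows. These two vectors
vanish together at exactly a fraction $q^{-4}$ of each affine part. The first is
nonzero on every pair of the paired part. So an affine part contributes $q^{2s}$
to $N$, contributes $q^{2s}-2(s-1)$ to $K$, and requires $(1-q^{-4})q^{2s}$
helpers. The paired part contributes $2m$ to $N$ and $2$ to $K$, and requires at
least $m$ helpers.

Mixing the paired part with affine parts having $s=2$ gives every rate
$\rho\le1-2q^{-4}$, with $h\ge(N+K)/2-O(1)$. Mixing affine parts having $s=2$
with affine parts having $s\to\infty$ gives every larger rate, with
$h\ge(1-q^{-4})N-O(1)$. The matching upper bound is (\ref{eq:newr}).
\end{proof}

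Now we show that parts (ii) and (iii) of Theorem \ref{thm:main} are both optimal,
even when the rate and the ratio $\kappa/N$ are prescribed. We always have
$(N+K)/2-e\le\kappa\le N$, and $\kappa\le(N+K)/2$ for Hermitian codes. So the
following parameters cover every possible limit with positive rate.

\begin{theorem}\label{thm:sharp}
Fix $q$, $e$ and one of the three classes. Let $0<\rho\le1$ and
$0\le\mu\le(1-\rho)/2$, with $\mu=(1-\rho)/2$ in the Hermitian class. There are
sequences of codes in the class and sets $I$ of size $e$ such that
$\delta\to\infty$, $\delta=o(N)$, $K/N\to\rho$ and $\kappa/N\to1-\mu$, with
either one of the following properties.
\begin{enumerate}
\item[(a)] The codes are pure and
$h/N\to(1-\alpha)(1-\rho-2\mu)+(1-\alpha^2)(\rho+\mu)$.
\item[(b)] The sets $I$ are degenerate and $h/N\to1-\mu-\gamma\rho$. Here we
assume $e\ge2$ in the Hermitian class.
\end{enumerate}
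\end{theorem}

These limits are the right sides of Theorem \ref{thm:main}(ii) and (iii), divided
by $N$. So only lower bounds on $h$ have to be proved. We use two lemmas.

\begin{lemma}\label{lem:codim}
If $E_1\subseteq E_2$ has codimension $c$, then
$\nu(E_2)-c\le\nu(E_1)\le\nu(E_2)$.
\end{lemma}
\begin{proof}
The second inequality is clear. If $M$ is admissible for $E_2$, then $\pi_M(E_1)$
has an information set that misses at most $c$ coordinates. Deleting the qudits of
these coordinates from $M$ leaves an admissible set for $E_1$.
\end{proof}

Suppose that at most $n$ qudits are partitioned into \emph{cells} $\Gamma$ of one
or two qudits, each with a $\Lambda$-module $A_\Gamma\subseteq\V^\Gamma$. Put
$t=\lceil n^{1/3}\rceil$. For vectors $\vec w_1,\dots,\vec w_t$ and an
$f\times t$ matrix $\lambda$ over $\Lambda$, write
$(\lambda w)_l=\sum_s\lambda_{ls}\vec w_s$. Call $\Gamma$ \emph{active} for
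$\lambda$ if $\pi_\Gamma((\lambda w)_l)\notin A_\Gamma$ for some $l$. Let
$\mathcal E(\lambda)$ be the expected number of active cells when the $\vec w_s$
are independent and uniform.

\begin{lemma}\label{lem:random}
For large $n$ one can delete $O(n^{2/3})$ cells and choose
$\vec w_1,\dots,\vec w_t$ on the remaining qudits so that their $\Lambda$-span
$W$ has the following properties.
\begin{enumerate}
\item[(1)] $W\subseteq W^\perp$ and $\dim W\le2t$.
\item[(2)] Every nonzero vector of $W^\perp$ has weight at least
$\lceil n^{1/4}\rceil$.
\item[(3)] For every $\lambda$, at least $\mathcal E(\lambda)-O(n^{3/4})$ cells
are active.
\end{enumerate}
\end{lemma}
\begin{proof}
First choose the $\vec w_s$ independently and uniformly on all qudits. A fixed
nonzero vector lies in $W^\perp$ with probability at most $q^{-t}$. So (2) fails
with probability at most $(nq^2)^{\lceil n^{1/4}\rceil}q^{-t}=o(1)$. For fixed
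$\lambda$, different cells are active independently. By Hoeffding's inequality
\cite{hoeffding63}, their number is below $\mathcal E(\lambda)-n^{3/4}$ with
probability at most $\exp(-2n^{1/2})$. There are at most $q^{2ft}$ matrices
$\lambda$, so some choice satisfies both (2) and (3).

We obtain self-orthogonality by puncturing, in the spirit of \cite{rains99}. Fix
at most $2t$ vectors that span $W$ over $\F_q$. Their symplectic Gram matrix is a
sum of one term for each cell, in a group $(\mathbf Z/\ell)^g$, where $\ell$ is
the characteristic and $g=O(t^2)$. By Olson's theorem \cite{olson69}, any
$g(\ell-1)+1$ elements of this group have a nonempty subfamily with sum zero. A
maximal family of cells with sum zero therefore omits only $O(t^2)$ cells. Delete
these, which gives (1). The new dual is a shortening of the old one, so (2) is
preserved. The counts in (3) change by $O(n^{2/3})$.
\end{proof}

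\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (a), we use three kinds of self-orthogonal cells.
\begin{itemize}
\item Take $\lfloor\rho n\rfloor$ \emph{free} qudits, with $A_\Gamma=\{\vec0\}$.
\item Take $\lfloor(1-\rho-2\mu)n\rfloor$ single qudits, with
$A_\Gamma=\{(0,z):z\in\F_q\}$. There are none in the Hermitian class.
\item Take $\lfloor\mu n\rfloor$ pairs, with
$A_\Gamma=\{((x,z),(x,-z)):x,z\in\F_q\}$. In the Hermitian class use
$A_\Gamma=\F_{q^2}\vec a$ instead.
\end{itemize}
Apply Lemma \ref{lem:random}, let $A$ be the direct sum of the remaining
$A_\Gamma$, and put
\[
 D=(A\cap W^\perp)+W .
\]
This is a self-orthogonal $\Lambda$-module. Since $D^\perp\subseteq W^\perp$, it
is pure with $\delta=\lceil n^{1/4}\rceil$. Let $I$ consist of $e$ free qudits.

The space $A\cap W^\perp$ has codimension at most $2t$ in both $A$ and $D$, and
$D'$ has codimension at most $2e$ in $D$. Also $\nu(A)$ is the number of
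remaining pairs. By Lemma \ref{lem:codim}, we have $N=n-o(n)$, $K=\rho n+o(n)$
and $\kappa=(1-\mu)n+o(n)$.

A repair group for $I$ supports vectors $\vec u_1,\dots,\vec u_f\in D$ whose
projections generate $\V^I$. Write $\vec u_l=\vec y_l+(\lambda w)_l$ with
$\vec y_l\in A$. Since $A$ vanishes on $I$, the projections of the $(\lambda w)_l$
form a basis of the free module $\V^I$. So $\lambda$ has a right inverse, and it
maps $\V^t$ onto $\V^f$. For uniform $\vec w_s$, a cell is therefore inactive with
probability $\alpha^c$, where $c$ is the codimension of $A_\Gamma$. We have $c=2$,
$1$ and $2$ for the three kinds of cells. On an active cell some $\vec u_l$ is
nonzero, so every active cell outside $I$ contains a helper. Lemma
\ref{lem:random}(3) now gives the lower bound in (a).

For (b), apply Lemma \ref{lem:random} to $\lfloor\rho n\rfloor$ free qudits only.
We concatenate one or two qudits of $W$ with an inner repetition-type code, as in
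Shor's code \cite{shor95}. The qudits that are not replaced are called
\emph{outer}.
\begin{itemize}
\item In the general and CSS classes, put $s=\lfloor(1-\rho-2\mu)n\rfloor+1$ and
$m=\lfloor\mu n\rfloor$. Replace one qudit by $s+1$ single qudits and $m$ pairs.
An \emph{encoding} of its value $(x,z)$ is any vector with values $(x,z_i)$ on the
single qudits and $((x_j,z'_j),(x-x_j,z'_j))$ on the pairs, where
$\sum_iz_i+\sum_jz'_j=z$. Let $I$ be the first single qudit together with $e-1$
outer qudits.
\item In the Hermitian class, put $m=\lfloor\mu n\rfloor+2$ and replace two qudits
by $m$ pairs. An encoding of their value $z\vec a+x\vec a'$ is any vector
$(z_j\vec a+x\vec a')_{j=1}^m$ with $\sum_jz_j=z$. Let $I$ be the first pair
together with $e-2$ outer qudits.
\end{itemize}
In both cases, direct expansion shows that encodings have the same inner product
as the values they encode. Let $D$ be the set of all encodings of vectors of $W$.
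It is a self-orthogonal $\Lambda$-module, and by counting dimensions $D^\perp$ is
the set of encodings of vectors of $W^\perp$. Thus $K=\rho n+o(n)$. A vector of
$D^\perp\setminus D$ encodes a nonzero vector of $W^\perp$, so we may take
$\delta=\lceil n^{1/4}\rceil-2$.

Let $E_0$ be the space of encodings of zero. It has codimension at most $2t$ in
$D$. It contains a vector of weight at most $4$ that is nonzero on $I$, so $I$ is
degenerate. In the Hermitian class $\nu(E_0)=\dim_{\F_{q^2}}E_0=m-1$. In the other
classes $\nu(E_0)=m$, because the first qudits of the pairs form an admissible set
and the $X$-parts of $E_0$ have dimension $m$. By Lemma \ref{lem:codim},
$\kappa=(1-\mu)n+o(n)$.

Since $W$ takes all values on any $e$ qudits, we have $\pi_I(D)=\V^I$. A repair
group $J$ supports $f$ vectors of $D$ whose projections generate $\V^I$. One of
them has $x\ne0$. It is nonzero on every inner single qudit and on every inner
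pair, so $J$ contains at least $(1-\rho-\mu)n-O(1)$ inner helpers.

The $f$ vectors encode $(\lambda w)_1,\dots,(\lambda w)_f$ for some $\lambda$. The
module these generate takes all values on $x$ and the erased outer qudits. In the
general class, $\lambda$ therefore has rank at least $2e-1$. In the CSS class its
two components have ranks at least $e$ and $e-1$. In the Hermitian class it has
rank at least $e-1$ over $\F_{q^2}$. In each case the image of
$\lambda:\V^t\to\V^f$ has at least $1/\gamma$ elements, so a free qudit is inactive
with probability at most $\gamma$. By Lemma \ref{lem:random}(3), $J$ contains at
least $(1-\gamma)\rho n-o(n)$ outer helpers. Adding the two counts proves (b).
\end{proof}

For Hermitian codes, Theorem \ref{thm:sharp}(a) reads $h/k\to1-q^{-2e}$. So the
constant in Proposition \ref{prop:herm} is optimal at every positive rate. Taking
$\rho=1$ also shows that the constant in (\ref{eq:newr}) is optimal for every
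fixed $\delta\geq3$.

\section{Quantum locally recoverable codes by Euclidean orthogonality}\label{sec5}
For a CSS code built from $C_X$ and $C_Z$, the average of $\dim\pi_R(C_X)$ and
$\dim\pi_R(C_Z)$ is $(N+K)/2$. The example in \cite[Section 5]{ilocality26} shows
that this average can be smaller than $h$. We can say what replaces it when the
local distance is large.

\begin{proposition}\label{prop:css}
In Theorem \ref{thm:main}, let the code be CSS and let $I$ be nondegenerate. Then
\[
 h\le(1-q^{-e})(N-K)+(1-q^{-2e})K+\varepsilon N .
\]
For fixed $q$ and $e$, pure CSS codes with $\delta\to\infty$ attain this bound up
to $o(N)$ at every positive rate.
\end{proposition}
\begin{proof}
The bound in Theorem \ref{thm:main}(ii) increases with $\kappa$, with slope
$(1-\alpha)^2$. Substitute $\kappa\le N$. For the last claim, take $\mu=0$ in
Theorem \ref{thm:sharp}(a).
\end{proof}

For $q=2$ and $e=1$ the bound is $N/2+K/4+\varepsilon N$. Thus the average
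dimension is a valid bound for a nondegenerate single erasure on qubits as soon as
$K\ge4\varepsilon N$. For $q^e\ge3$ it fails at small positive rates, even for
pure codes of arbitrarily large distance.

When $C_X=C_Z$, each classical check gives one observable of each type with the
same support. The proof of Proposition \ref{prop:herm} then applies over $\F_q$,
with $q^2$ replaced by $q$ and $k=\dim\pi_R(C_X)$. In particular, if $K\geq1$, one
erasure in such a qubit code needs at most $(1/2+O(\log\delta/\delta))k$ helpers.

\section{Concluding remarks}\label{sec6}
We lowered the bounds of \cite{ilocality26,ghm26} on the number of helper qudits
while keeping the number of observables at its minimum. For fixed $q$ and $e$ and
large local distance, Theorems \ref{thm:main} and \ref{thm:sharp} determine the
worst case to first order in $N$, for pure and impure codes in all three classes.
For Hermitian codes with $\delta=3$, bound (\ref{eq:newr}) and Proposition
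\ref{prop:three} determine it for two erasures at every rate.

The guaranteed savings decrease exponentially with $e$, and Theorem
\ref{thm:sharp} shows that this cannot be avoided. We have not determined the
exact worst case for $e=\delta-1$ with $\delta\ge4$ at intermediate rates, nor the
true order of the error term $\varepsilon N$.

\begin{thebibliography}{99}
\bibitem{alonspencer} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method},
4th ed., Wiley, 2016.
\bibitem{bazzi} L.~Bazzi, On the covering radius of small codes versus dual
distance, arXiv:1707.06628.
\bibitem{calderbank98} A.~R. Calderbank, E.~M. Rains, P.~W. Shor and N.~J.~A.
Sloane, Quantum error correction via codes over GF(4), \emph{IEEE Trans. Inform.
Theory} 44 (1998), 1369--1387.
\bibitem{efs21} D.~Elimelech, M.~Firer and M.~Schwartz, The generalized covering
radii of linear codes, arXiv:2012.06467.
\bibitem{qlrc24} C.~Galindo, F.~Hernando, H.~Mart\'{\i}n-Cruz and R.~Matsumoto,
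Quantum $(r,\delta)$-locally recoverable codes, arXiv:2412.16590.
\bibitem{ghm26} C.~Galindo, F.~Hernando and R.~Matsumoto, Simultaneous reduction
of observables and measured qudits in entanglement-assisted quantum local
recovery, arXiv:2609.23316, version of 24 November 2026.
\bibitem{golowich25} L.~Golowich and V.~Guruswami, Quantum locally recoverable
codes, \emph{Proc. ACM-SIAM SODA}, 2025.
\bibitem{gopalan12} P.~Gopalan, C.~Huang, H.~Simitci and S.~Yekhanin, On the
locality of codeword symbols, \emph{IEEE Trans. Inform. Theory} 58 (2012),
6925--6934.
\bibitem{grassl97} M.~Grassl, T.~Beth and T.~Pellizzari, Codes for the quantum
erasure channel, \emph{Phys. Rev. A} 56 (1997), 33--38.
\bibitem{hkm78} T.~Helleseth, T.~Kl{\o}ve and J.~Mykkeltveit, On the covering
radius of binary codes, \emph{IEEE Trans. Inform. Theory} 24 (1978), 627--628.
\bibitem{hoeffding63} W.~Hoeffding, Probability inequalities for sums of bounded
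random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{kamath14} G.~M. Kamath, N.~Prakash, V.~Lalitha and P.~V. Kumar, Codes
with local regeneration and erasure correction, \emph{IEEE Trans. Inform. Theory}
60 (2014), 4637--4660.
\bibitem{ketkar06} A.~Ketkar, A.~Klappenecker, S.~Kumar and P.~K. Sarvepalli,
Nonbinary stabilizer codes over finite fields, \emph{IEEE Trans. Inform. Theory}
52 (2006), 4892--4914.
\bibitem{reduce25} R.~Matsumoto, Reducing measurements in quantum erasure
correction by quantum local recovery, arXiv:2510.22890.
\bibitem{ilocality26} R.~Matsumoto, Information locality of a quantum locally
recoverable code, arXiv:2608.04403.
\bibitem{olson69} J.~E. Olson, A combinatorial problem on finite Abelian groups,
I, \emph{J. Number Theory} 1 (1969), 8--10.
\bibitem{prakash12} N.~Prakash, G.~M. Kamath, V.~Lalitha and P.~V. Kumar, Optimal
linear codes with a local-error-correction property, \emph{Proc. IEEE ISIT}, 2012.
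\bibitem{rains99} E.~M. Rains, Nonbinary quantum codes, \emph{IEEE Trans. Inform.
Theory} 45 (1999), 1827--1832.
\bibitem{shor95} P.~W. Shor, Scheme for reducing decoherence in quantum computer
memory, \emph{Phys. Rev. A} 52 (1995), R2493--R2496.
\bibitem{tietavainen90} A.~Tiet\"av\"ainen, An upper bound on the covering radius
as a function of the dual distance, \emph{IEEE Trans. Inform. Theory} 36 (1990),
1472--1474.
\end{thebibliography}

\end{document}
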